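\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\title[Fully nonlinear Lane--Emden equations in annuli]
{A short existence proof for fully nonlinear\\ Lane--Emden equations in annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galise, Leoni and Pacella proved that the Dirichlet problem for
$-F(x,D^2u)=|u|^{p-1}u$ in an annulus has positive and negative radial
solutions, and radial solutions with any number of nodal regions, for every
$p>1$ and every uniformly elliptic, radially symmetric $F$ with $F(x,0)=0$.
We give a short proof that uses only basic ODE theory. Beyond the outer
radius we replace the coefficient $1/r$ of the radial equation by an
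integrable function. The solution shot with slope $\alpha$ then always has a
$k$-th zero, at a distance comparable to $\alpha^{-(p-1)/(p+1)}$ from the
inner radius, and the intermediate value theorem finishes the proof. We also
give a self-contained proof of their theorem in the ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $p>1$ and $0<\lambda\le\Lambda$, and let $\mathcal S_n$ be the
space of symmetric $n\times n$ matrices. We consider
\begin{equation}\label{pde}
-F(x,D^2u)=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $F:\R^n\times\mathcal S_n\to\R$ is continuous and satisfies:
\begin{itemize}
\item[(F1)] $\lambda\tr Y\le F(x,X+Y)-F(x,X)\le\Lambda\tr Y$ whenever $Y\ge0$;
\item[(F2)] $F(x,0)=0$;
\item[(F3)] for $r>0$ and $m,l\in\R$, the number
\[
\F(r,m,l):=F\bigl(r\omega,\;m\,\omega\otimes\omega+l\,(I-\omega\otimes\omega)\bigr)
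\]
does not depend on the unit vector $\omega$.
\end{itemize}
These are exactly the hypotheses of \cite{GLP}. For a radial function
$u=u(r)$, $r=|x|$, we have $F(x,D^2u)=\F(r,u'',u'/r)$.

\begin{theorem}[Galise--Leoni--Pacella]\label{main}
Let $\Omega=\{a<|x|<b\}$ with $0<a<b$, let $p>1$, and assume
{\rm(F1)--(F3)}. For every integer $k\ge1$ and each $\sigma\in\{1,-1\}$ there
are a radial solution $u\in C^2(\overline\Omega)$ of \eqref{pde} and radii
$a=r_0<r_1<\dots<r_k=b$ such that
\begin{equation}\label{signs}
\sigma(-1)^{j-1}u(x)>0\quad\text{for } r_{j-1}<|x|<r_j,\qquad j=1,\dots,k.
\end{equation}
In particular, \eqref{pde} has a positive and a negative radial solution.
\end{theorem}

The case $k=1$ is the main result, Theorem 1.1, of \cite{GLP}. The general
case is Theorem 1.2 there.

\subsection*{Previous proofs}
For the Laplacian the result is classical; see for instance Bandle, Coffman
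and Marcus \cite{BCM} for positive solutions. For general $F$, the simplest
proof I know of is the original one in \cite{GLP}. It shoots from $r=a$ with
slope $\alpha$, and must deal with the fact that the solution may never
return to zero. This does happen for large $p$, as shown for Pucci's
operators in \cite{GIL}.

The proof in \cite{GLP} distinguishes three cases according to the signs of
$u'$ and $u''$ and uses four monotone energies. It finds the limits of the
position and height of the maximum as $\alpha\to0$ and $\alpha\to\infty$, and
uses principal eigenvalues of Pucci's operators to show that steep solutions
return to zero quickly. It then studies the unbounded component of the set of
slopes for which the solution returns. Nodal solutions require a further
gluing argument.

Later papers treat related equations by similar means. Maia and Nornberg
\cite{MN} (H\'enon weights) and Ndaw \cite{Nd} (degenerate or singular
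operators) adapt the argument of \cite{GLP}. Maia, Moreira dos Santos and
Nornberg \cite{MMN} (systems) combine shooting, energies, spectral properties
and moving planes.

\subsection*{What is new}
The contribution of this note is the proof. The failure to return to zero is
caused by $\int^\infty dr/r=\infty$, which has nothing to do with the problem
on $[a,b]$. So, for $r>b$, we replace $1/r$ by an integrable function. Every
solution then has an integrating factor lying between two fixed positive
constants. One integration gives the two-sided estimate
\begin{equation}\label{key}
C_k^{-1}\,\alpha^{-\gamma}\le z_k(\alpha)-a\le C_k\,\alpha^{-\gamma}
\quad\text{for all }\alpha>0,\qquad \gamma:=\frac{p-1}{p+1},
\end{equation}
for the $k$-th zero $z_k(\alpha)$ after $a$. This estimate replaces all the
steps listed above. It treats both signs and all $k$ at once, and uses no
result from elliptic theory.

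The other ingredients are known, and we prove them where they are used. The
reduction to normal form is \cite[Lemma 5.1]{EFQ1}. Radial Pucci equations
are put in divergence form in \cite[\S3]{EFQ2}. The time integral
\eqref{time} is classical, and it appears in the proof of
\cite[Lemma 3.1]{GLP} as an upper bound for the increasing part of the
solution.

Section~\ref{annulus} contains the whole proof of Theorem~\ref{main}. For
completeness, Section~\ref{ball} proves the companion result for the ball,
\cite[Theorem 1.3]{GLP}.

\section{Proof of Theorem \ref{main}}\label{annulus}

\subsection{The ODE}
For a positive continuous function $\kappa$ on $[a,\infty)$, consider
\begin{equation}\label{ode}
\F\bigl(r,u'',\kappa(r)u'\bigr)+|u|^{p-1}u=0,\qquad r\ge a.
\end{equation}
Wherever $\kappa(r)=1/r$, this is the radial form of the equation in
\eqref{pde}.

By (F1), the difference quotients of $\F$ in $m$ lie in $[\lambda,\Lambda]$,
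and those in $l$ lie in $[(n-1)\lambda,(n-1)\Lambda]$. Hence
$\F(r,m,l)+y=0$ has a unique root $m=G(r,l,y)$, and for this $m$
\[
\lambda\,|G(\tilde r,\tilde l,\tilde y)-m|
\le|\F(\tilde r,m,\tilde l)+\tilde y|
\le|\F(\tilde r,m,l)-\F(r,m,l)|+(n-1)\Lambda|\tilde l-l|+|\tilde y-y|.
\]
So $G$ is continuous, and Lipschitz in $(l,y)$. Equation \eqref{ode} reads
$u''=G(r,\kappa u',|u|^{p-1}u)$, and the standard theory applies. Initial
data at $a$ determine a unique maximal $C^2$ solution, which depends
continuously on the data and continues as long as $u$ and $u'$ stay bounded.

Fix a maximal solution $u$ and form the difference quotients
\[
A(r)=\frac{\F(r,u'',0)}{u''},\qquad
B(r)=\frac{\F(r,u'',\kappa u')-\F(r,u'',0)}{\kappa u'},
\]
setting $A=\lambda$ where $u''=0$ and $B=0$ where $u'=0$. These are Borel
functions. Since $\F(r,0,0)=0$,
\begin{equation}\label{lin}
Au''+B\kappa u'+|u|^{p-1}u=0,\qquad
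\lambda\le A\le\Lambda,\quad 0\le B\le(n-1)\Lambda.
\end{equation}
Put $P(r)=\exp\int_a^r\kappa B/A\ge1$ and $w=Pu'$. Then $w$ is locally
Lipschitz and
\begin{equation}\label{div}
w'=-\frac PA\,|u|^{p-1}u\quad\text{a.e.}
\end{equation}
Both \eqref{lin} and \eqref{div} remain true when $(u,w)$ is replaced by
$(-u,-w)$. All our estimates come from these two identities, so on an
interval where $u\neq0$ we may assume $u>0$.

\begin{lemma}\label{shape}
Suppose that $u\ne0$ immediately to the right of a point $c$ of its domain.
Let $(c,d)$, with $d\le\infty$, be the largest interval starting at $c$ on
which $u$ is defined and nonzero.
\begin{enumerate}
\item[(i)] If $d<\infty$, then $u$ is defined beyond $d$ and $u(d)=0$.
\item[(ii)] There is $\tau\in[c,d)$ such that $uu'>0$ on $(c,\tau)$ and
$uu'<0$ on $(\tau,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $u>0$ on $(c,d)$. By \eqref{div}, $w$ is strictly decreasing there.

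(i) Since $u'=w/P\le|w(c)|$, the function $u$ is bounded on $(c,d)$. So is
$P$, and hence by \eqref{div} so are $w$ and $u'$. Thus $u$ continues beyond
$d$, and $u(d)=0$ by the definition of $d$.

(ii) It suffices to show that $w$ takes a negative value on $(c,d)$. If it
does not, then $u$ is nondecreasing, so $d=\infty$ by (i). But then
$w'\le-u(c+1)^p/\Lambda$ a.e.\ on $(c+1,\infty)$, which contradicts $w\ge0$.
\end{proof}

\subsection{From one zero to the next}
For the rest of this section we choose
\[
\kappa(r)=\min\{1/r,\ b/r^2\}.
\]
Then $\kappa=1/r$ on $[a,b]$, and $\int_a^\infty\kappa=1+\log(b/a)$. Hence,
for every solution and on its whole domain,
\begin{equation}\label{P}
1\le P\le(eb/a)^{(n-1)\Lambda/\lambda}.
\end{equation}
We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$ with $C$ depending only on
$n,p,\lambda,\Lambda$ and $b/a$.

\begin{lemma}\label{arch}
If $u(c)=0$ and $u'(c)\ne0$, then $u$ has a next zero $d>c$, and
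\[
|u'(d)|\asymp|u'(c)|,\qquad d-c\asymp|u'(c)|^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Take $d$ and $\tau$ from Lemma~\ref{shape} and assume $u>0$ on $(c,d)$. Since
$u'(c)>0$, we have $\tau>c$ and $w(\tau)=0$. Let $M=u(\tau)$ and $r\in[c,d)$.
Multiply \eqref{div} by $2w=2Pu'$ and integrate from $\tau$ to $r$. Since
$u'$ has one sign between these points, \eqref{P} gives
\begin{equation}\label{energy}
u'(r)^2\asymp w(r)^2=\int_r^\tau\frac{2P^2}{A}\,u^pu'\,dt
\asymp M^{p+1}-u(r)^{p+1}.
\end{equation}
Separating variables and substituting $s=u(t)/M$, we get
\begin{equation}\label{time}
|r-\tau|\asymp\int_r^\tau\frac{u'(t)\,dt}{\sqrt{M^{p+1}-u(t)^{p+1}}}
=M^{-\frac{p-1}2}\int_{u(r)/M}^1\frac{ds}{\sqrt{1-s^{p+1}}}.
\end{equation}
The last integral is at most $\int_0^1(1-s)^{-1/2}ds=2$. Therefore
$d<\infty$, and $u(d)=0$ by Lemma~\ref{shape}(i). Taking $r=c$ and $r\to d$
in \eqref{energy} and \eqref{time} yields
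\[
u'(c)^2\asymp M^{p+1}\asymp u'(d)^2,\qquad
d-c\asymp M^{-\frac{p-1}2}\asymp|u'(c)|^{-\gamma}.\qedhere
\]
\end{proof}

\subsection{Shooting}
For $\alpha>0$, let $u_\alpha$ be the maximal solution of \eqref{ode} with
$u_\alpha(a)=0$ and $u_\alpha'(a)=\sigma\alpha$. Applying Lemma~\ref{arch}
$k$ times, we find consecutive zeros $a=z_0<z_1<\dots<z_k$ of $u_\alpha$ with
\[
C^{-j}\alpha\le|u_\alpha'(z_j)|\le C^j\alpha,\qquad
z_j-z_{j-1}\asymp|u_\alpha'(z_{j-1})|^{-\gamma},\qquad j=1,\dots,k.
\]
Summing over $j$ gives \eqref{key}, with $C_k$ independent of $\alpha$.

The function $z_k(\alpha)$ is continuous because these zeros are simple.
Indeed, fix $\alpha$ and take $\varepsilon>0$ so small that $u_\alpha'$ is
defined and nonzero on disjoint intervals $I_0=[a,a+\varepsilon]$ and
$I_j=[z_j-\varepsilon,z_j+\varepsilon]$, $1\le j\le k$. For $\beta$ near
$\alpha$, the solution $u_\beta$ is defined on $[a,z_k+\varepsilon]$ and is
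$C^1$-close to $u_\alpha$ there. So it has exactly one zero in each $I_j$
(in $I_0$, the point $a$) and none between these intervals. Thus
$z_k(\beta)\in I_k$.

Since $\gamma>0$, \eqref{key} shows that $z_k(\alpha)\to\infty$ as
$\alpha\to0$ and $z_k(\alpha)\to a$ as $\alpha\to\infty$. Hence
$z_k(\alpha)=b$ for some $\alpha$. As $\kappa=1/r$ on $[a,b]$, the function
$u_\alpha(|x|)$ solves \eqref{pde}. It starts with sign $\sigma$ and changes
sign at each zero, so \eqref{signs} holds with $r_j=z_j(\alpha)$. This proves
Theorem~\ref{main}.\qed

\section{The ball}\label{ball}

Pucci's operators $\M^+(X)$ and $\M^-(X)$ are the supremum and the infimum of
$\tr(QX)$ over $\lambda I\le Q\le\Lambda I$. They satisfy (F1)--(F3). Put
$N=1+(n-1)\Lambda/\lambda\ge2$.

\begin{theorem}[{\cite[Theorem 1.3]{GLP}}]\label{thmball}
Let $\Omega=\{|x|<R\}$ and $F=\M^\pm$, and let $p>1$ satisfy $p(N-2)\le N$.
For every $k\ge1$ and $\sigma\in\{1,-1\}$ there are a radial solution
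$u\in C^2(\overline\Omega)$ of \eqref{pde} and radii $0=r_0<\dots<r_k=R$ such
that $\sigma u(0)>0$ and \eqref{signs} holds.
\end{theorem}

The proof in \cite{GLP} quotes an existence theorem of Felmer and Quaas
\cite{FQ} and a Liouville theorem of Armstrong and Sirakov \cite{AS}, and
then rescales. We keep the rescaling. In place of the two quoted theorems we
use a direct oscillation argument, of a kind that goes back to Atkinson
\cite{At}. The range of $p$ was later enlarged in \cite{GILP}; we do not
reprove that result.

\begin{proof}
Since $\M^+(-X)=-\M^-(X)$, we may take $\sigma=1$.

\emph{Start at the origin.} For $X\le0$ we have $F(X)=\mu\tr X$, where
$\mu=\lambda$ for $\M^+$ and $\mu=\Lambda$ for $\M^-$. If $p\delta^2<2n\mu$,
the map
\[
(Tv)(r)=1-\frac1\mu\int_0^r s^{1-n}\int_0^s t^{n-1}v(t)^p\,dt\,ds
\]
is a contraction of $\{v\in C[0,\delta]:0\le v\le1\}$ into itself. Its fixed
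point $u$ is positive and satisfies $u(0)=1$ and
$\mu\,(u''+(n-1)u'/r)=-u^p$. Both $u'/r$ and $u''$ tend to $-1/(n\mu)$ as
$r\to0$. So on a small ball $|x|\le a$ the function $u(|x|)$ is $C^2$ with
negative definite Hessian, and it solves $-F(D^2u)=u^p$. Continue $u$ for
$r\ge a$ as the maximal solution of \eqref{ode}, now with $\kappa(r)=1/r$.

\emph{There is always a next zero.} By uniqueness for \eqref{ode}, all zeros
of $u$ are simple. Apply Lemma~\ref{shape} with $c=a$, and then with $c$
equal to each zero in turn. We need only exclude $d=\infty$. In that case, by
Lemma~\ref{shape}(ii), we may assume $u>0>u'$ on some half-line
$[r_*,\infty)$ with $r_*\ge1$. Since $B/A\le N-1$, \eqref{lin} gives there
\begin{equation}\label{super}
u''+\frac{N-1}{r}\,u'\le-\frac{u^p}{\Lambda}.
\end{equation}
Hence $h=ru'+(N-2)u$ is decreasing. We have $(r^{N-2}u)'=r^{N-3}h$ and
$\int^\infty r^{N-3}dr=\infty$, so a negative value of $h$ would force $u$ to
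become negative. Thus $h\ge0$, and $y=-r^{N-1}u'$ satisfies
$0<y\le Nr^{N-2}u$. By \eqref{super} and $p(N-2)\le N$,
\[
y'\ge\frac{r^{N-1}u^p}{\Lambda}
\ge\frac{r^{N-1-p(N-2)}\,y^p}{\Lambda N^p}
\ge\frac{y^p}{\Lambda N^p\,r}.
\]
So $(y^{1-p})'\le-(p-1)/(\Lambda N^pr)$. This makes the positive function
$y^{1-p}$ tend to $-\infty$, a contradiction.

\emph{Rescale.} Let $z_1<\dots<z_k$ be the first $k$ zeros of $u$, and put
$\rho=z_k/R$. Since $F$ is positively homogeneous of degree one,
$\rho^{2/(p-1)}u(\rho|x|)$ is the required solution, with $r_j=z_j/\rho$ for
$1\le j\le k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and B. Sirakov, \emph{Sharp Liouville results
for fully nonlinear equations with power-growth nonlinearities},
arXiv:1001.4489.

\bibitem{At} F. V. Atkinson, \emph{On second-order non-linear oscillations},
Pacific J. Math. 5 (1955), 643--647.

\bibitem{BCM} C. Bandle, C. V. Coffman and M. Marcus, \emph{Nonlinear
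elliptic problems in annular domains}, J. Differential Equations 69 (1987),
322--345.

\bibitem{EFQ1} M. J. Esteban, P. Felmer and A. Quaas, \emph{Eigenvalues for
radially symmetric fully nonlinear operators}, Comm. Partial Differential
Equations 35 (2010), 1716--1737.

\bibitem{EFQ2} M. J. Esteban, P. Felmer and A. Quaas, \emph{Super-linear
elliptic equation for the Pucci operator without growth restrictions for the
data}, arXiv:0712.1331.

\bibitem{FQ} P. Felmer and A. Quaas, \emph{On critical exponents for the
Pucci's extremal operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20
(2003), 843--865.

\bibitem{GIL} G. Galise, A. Iacopetti and F. Leoni, \emph{Liouville-type
results in exterior domains for radial solutions of fully nonlinear
equations}, J. Differential Equations (2020); arXiv:1907.12985.

\bibitem{GILP} G. Galise, A. Iacopetti, F. Leoni and F. Pacella, \emph{New
concentration phenomena for a class of radial fully nonlinear equations},
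arXiv:1912.00847.

\bibitem{GLP} G. Galise, F. Leoni and F. Pacella, \emph{Existence results for
fully nonlinear equations in radial domains}, Comm. Partial Differential
Equations 42 (2017), 757--779; arXiv:1607.08536. Numbering refers to the
arXiv version.

\bibitem{MMN} L. Maia, E. Moreira dos Santos and G. Nornberg, \emph{Radial
solvability for Pucci--Lane--Emden systems in annuli}, Proc. Roy. Soc.
Edinburgh Sect. A, published online 2023.

\bibitem{MN} L. Maia and G. Nornberg, \emph{Radial solutions for H\'enon type
fully nonlinear equations in annuli and exterior domains}, arXiv:2107.05480.

\bibitem{Nd} C. O. Ndaw, \emph{On radial solutions for a fully non linear
degenerate or singular PDE}, arXiv:2208.12255.

\end{thebibliography}

\end{document}
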